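\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hy}{\mathbb H^2}\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathcal L}\newcommand{\OO}{\mathcal O'}\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Li}{Li}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

{\Large\bfseries The graded Bridgeman identity in closed form, and its sharp range of cone angles}
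\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We evaluate the terms of the graded Bridgeman identity of Basmajian, Doan, Parlier and Tan for all admissible cone angles, by one formula covering geodesic boundary, cusps and cone points. In positive genus, the admissible range is exactly the range in which the identity holds on the whole moduli space. Beyond that range, for finite gradings with a hyperbolic model, we prove the identity on surfaces with separated collars whenever the series converges absolutely.

\tableofcontents

\section{Introduction}

Many geometric quantities of a hyperbolic surface can be written as a series whose terms depend on lengths of geodesics. The identities of Basmajian \cite{Bas} and McShane \cite{McS}, and the extensions of the latter by Mirzakhani \cite{Mir} and Tan--Wong--Zhang \cite{TWZ}, do this for the size of the boundary. Those of Bridgeman \cite{Bri}, Luo--Tan \cite{LT} and Hu--Tan \cite{HT} do it for the volume of the unit tangent bundle. For a compact surface $X$ with nonempty geodesic boundary, Bridgeman's identity reads
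\[
\sum_\mu \LL\Bigl(\frac1{\cosh^2(\ell(\mu)/2)}\Bigr)=\frac{\pi^2}{2}|\chi(X)|,
\]
where $\mu$ ranges over the orthogeodesics and $\LL(z)=\Li_2(z)+\frac12\Log z\Log(1-z)$ is the Rogers dilogarithm.

To treat cusps and cone points, Basmajian, Parlier and Tan \cite{BPT} attached a grade $k_i$ to each boundary element and singled out the \emph{prime} orthogeodesics. They obtained versions of Basmajian's identity for cone angles $\theta_i\le\pi/k_i$. In the same range, Basmajian, Doan, Parlier and Tan \cite{BDPT} decomposed $T^1X$ into pieces indexed by prime orthogeodesics. They computed the volumes of the pieces on half of the range, $\theta_i\le\pi/(2k_i)$, by removing Bridgeman and lasso terms from the volume of a pair of pants. For larger angles the sets being removed can overlap.

In this paper we compute the volumes on the whole range, show that the range is sharp, and study the identity outside it. There are two main steps. First, we show that each piece can be rearranged into a flow box over a single rectangle in the space of geodesics. This gives a short formula and needs no lassos. Second, when $\theta_i>\pi/k_i$ a prime arc need not have a smooth geodesic representative, and the decomposition of $T^1X$ is not available. The rectangles still exist, but some are negatively oriented. We sum them by a Green formula on the space of lines of the model surface.

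\subsection{Main results}

Let $X$ be an oriented hyperbolic cone surface of finite area with $n\ge1$ boundary elements (closed geodesics, cusps or cone points). Let $\Sigma$ be the underlying punctured surface and $\chi=\chi(\Sigma)$. We put $\theta_i=0$ for cusps and geodesics, so that $\Area(X)=2\pi|\chi|-\sum\theta_i$. Fix grades $k_i\in\{1,2,\dots,\infty\}$, finite at cone points. As in \cite{BDPT}, we exclude the pair of pants with two grades equal to $1$.

\begin{definition}
A cone point is \emph{critical} if $k_i\theta_i=\pi$. The pair $(X,\vec k)$ is \emph{admissible} if $k_i\theta_i\le\pi$ at every cone point and some boundary element is neither critical nor a cusp of infinite grade.
\end{definition}

Let $\OO$ be the set of unoriented $\vec k$-prime orthogeodesics. As a set of homotopy classes of arcs it depends only on $(\Sigma,\vec k)$; see Section~\ref{ss:known}. Let $\mu\in\OO$ join $\alpha$ to $\beta$. Set
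\[
a=k_\alpha\ell(\alpha),\qquad a=0,\qquad\text{or}\qquad a=ik_\alpha\theta(\alpha),
\]
according as $\alpha$ is a geodesic, a cusp or a cone point, and define $b$ from $\beta$ in the same way. Let $c$ be the length of the closed geodesic in the class of $\alpha^{k_\alpha}\mu\beta^{k_\beta}\mu^{-1}$. The holonomies $A,B$ of $\alpha^{k_\alpha}$ and $\mu\beta^{k_\beta}\mu^{-1}$, lifted to $\mathrm{SL}_2(\mathbb R)$ along their one-parameter subgroups, satisfy
\begin{equation}\label{eq:traces}
\tr A=2\cosh\tfrac a2,\qquad \tr B=2\cosh\tfrac b2,\qquad \tr AB=-2\cosh\tfrac c2 .
\end{equation}
For a pair that is not admissible we take \eqref{eq:traces} as the definition of $c>0$. We say that the term of $\mu$ is \emph{defined} if $\tr AB<-2$.

\begin{definition}
Let $\Lambda(\zeta)=-\Li_2(-e^{-\zeta})+\frac\zeta2\Log(1+e^{-\zeta})$. This function is holomorphic on $\{|\im\zeta|<\pi\}\cup\{\re\zeta>0\}$, and it equals $\LL\bigl(1/(1+e^\zeta)\bigr)$ for $|\im\zeta|<\pi$. Put
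\[
H(a,b,c)=\LL(e^{-c})+\sum_{\pm,\pm}\Lambda\Bigl(\frac{c\pm a\pm b}2\Bigr),
\]
\[
\Psi(a,b,c)=2\im\Bigl[\Log\bigl(1+e^{(a+b-c)/2}\bigr)-\Log\bigl(1+e^{-(a+b+c)/2}\bigr)\Bigr],\qquad h=8H-2\pi\Psi .
\]
We write $H(\mu),\Psi(\mu),h(\mu)$ for the values at $\mu$. If a grade is infinite, these are the limits as that grade tends to infinity with $\mu$ fixed.
\end{definition}

\begin{theorem}\label{thm:A}
Let $(X,\vec k)$ be any admissible pair. The piece of $T^1X$ attached to $\mu$ in \cite[Thm.~1.9]{BDPT} has volume $h(\mu)$, and
\begin{align}
\sum_{\mu\in\OO}h(\mu)&=\Vol(T^1X),\label{eq:vol}\\
\sum_{\mu\in\OO}\Bigl(\LL(e^{-c})+\sum_{\pm,\pm}\Lambda\Bigl(\frac{c\pm a\pm b}2\Bigr)\Bigr)&=\frac{\pi^2}2|\chi|.\label{eq:main}
\end{align}
\end{theorem}

The terms make sense for angles up to $2\pi/k_i$. Even so, the bound $\pi/k_i$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Fix $\Sigma$, finite grades, boundary lengths, and cone angles $\theta_i<2\pi/k_i$. Suppose that $\Sigma$ has positive genus, or that $n\ge5$ and at most one angle exceeds $\pi$. Then \eqref{eq:vol} holds as an absolutely convergent series on every surface with these boundary data if and only if the data are admissible.
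\end{theorem}

On individual surfaces the identities do extend. The \emph{natural collar} of a boundary element of grade $k$ is the horoball of boundary length $2/k$ for a cusp, the neighborhood of radius $\operatorname{arcsinh}(1/\sinh(k\ell/2))$ for a geodesic, and the disk of radius $\operatorname{arccosh}(1/\sin(k\theta/2))$ for a cone point. We use the last formula for all $\theta<2\pi/k$. We call $X$ \emph{separated} if the closed natural collars are embedded and pairwise disjoint. The closed collar of a critical point is the point itself.

\begin{theorem}\label{thm:B}
Let the grades be finite, with $\sum1/k_i<2|\chi|$. Let $X$ be separated, with $\theta_i<2\pi/k_i$ and with some boundary element not critical. Then all terms are defined. If the series in \eqref{eq:main} converges absolutely, then \eqref{eq:vol} and \eqref{eq:main} hold. Separation and absolute convergence persist under small deformations of $X$, including changes of its cone angles.
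\end{theorem}

\begin{corollary}\label{cor}
Let the grades be finite with $\sum1/k_i<2|\chi|$, and suppose that $\Sigma$ is not a pair of pants.
\begin{enumerate}
\item Suppose that $\theta_i\le2\pi/(k_i+1)$ for all $i$ and that some boundary element is not critical. Then \eqref{eq:vol} and \eqref{eq:main} hold whenever the series in \eqref{eq:main} converges absolutely.
\item Both identities hold near every admissible surface. In particular they survive when a critical angle is increased slightly.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The right side of \eqref{eq:main} does not depend on the cone angles. The function $\Psi$ vanishes unless $\mu$ ends at a cone point, and it is a sum of gaps from \cite{BPT}.
\item If $\alpha,\beta$ are geodesics and both grades tend to infinity, then $e^{(c-a-b)/2}\to\sinh^2(\ell(\mu)/2)$. One of the five terms of $H$ tends to Bridgeman's term and the others tend to $0$.
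\item The constant $4\pi^2$ in \cite[Prop.~1.12]{BDPT} is the volume of the unit tangent bundle of the pair of pants. With cone points it should read $2\pi(2\pi-\im a-\im b)$. We do not use that proposition.
\item We do not know whether separation can be dropped from Theorem~\ref{thm:B} when all terms are defined. We also leave open the genus zero cases not covered by Theorem~\ref{thm:sharp}.
\end{enumerate}
\end{remark}

\subsection{Organization}
Section~\ref{s:prelim} states the results that we quote and introduces the rectangles. Theorem~\ref{thm:A} is proved in Section~\ref{s:measure}, Theorem~\ref{thm:B} and Corollary~\ref{cor} in Section~\ref{s:beyond}, and Theorem~\ref{thm:sharp} in Section~\ref{s:sharp}.

\section{Preliminaries and setup}\label{s:prelim}

\subsection{Notation}
\begin{center}
\begin{tabular}{|l|l|}\hline
$\GG$ & the annulus of oriented lines $g=(x,y)$ of $\Hy$, from $x$ to $y$\\
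$\omega$ & the Liouville form $2\,dx\wedge dy/(x-y)^2$, which orients $\GG$\\
$\lambda_g(p)$ & the position along $g$ of the orthogonal projection of $p\in\overline{\Hy}$\\
$\Omega_{pq}$ & the form $(\lambda_g(q)-\lambda_g(p))\,\omega$\\
$\nu_p$ & the visual angle at $p$, a $1$-form on $\partial\Hy\setminus\{p\}$; zero if $p$ is ideal\\
$\Ar(p,q,r)$ & the signed area of a geodesic triangle\\ \hline
\end{tabular}
\end{center}
The volume on $T^1\Hy$ is the product of $\omega$ and arc length. In the upper half-plane,
\begin{equation}\label{eq:z}
\lambda_g(q)-\lambda_g(p)=-\log|z|,\quad\text{where } z=\frac{(x-p)(y-q)}{(x-q)(y-p)},\qquad \nu_p=2\,d\arg(y-p).
\end{equation}

\subsection{Model surface and known decompositions}\label{ss:known}
A \emph{model surface} is an orbifold structure on $\Sigma$ with cone angles $\pi/k_i$. It is hyperbolic when $\sum1/k_i<2|\chi|$. An arc is \emph{prime} if and only if it is realized on one, and hence any, model surface by a geodesic with no cone point in its interior \cite[Thm.~1.2]{BPT}.

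Let $(X,\vec k)$ be admissible. Let $P_\mu$ be the pair of pants with boundary data $(a,b,c)$; we call its boundary elements $\alpha,\beta,\gamma$. Give $\alpha$ and $\beta$ their natural collars of grade $1$. A geodesic arc of $P_\mu$ is \emph{good} if it consists of three segments, the first and last in these collars and the middle one outside them, and if it stops at each end at its deepest point in the collar. That point may lie on a boundary geodesic. Let $G(P_\mu)$ be the set of unit vectors tangent to good arcs.

\begin{theorem}[{\cite[Thm.~1.9 and \S4]{BDPT}}]\label{thm:BDPT}
For every admissible pair, the piece of $T^1X$ attached to $\mu$ has volume $\Vol G(P_\mu)$, and $\sum_{\mu\in\OO}\Vol G(P_\mu)=\Vol(T^1X)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1 and \S5]{BPT}}]\label{thm:BPT}
Let $\alpha$ be a cone point of an admissible pair. The \emph{gap} of an oriented prime $\mu$ leaving $\alpha$ is the interval of directions around $\mu$ bounded by the two rays of $P_\mu$ that spiral onto $\gamma$. The angles of these gaps add up to $\theta(\alpha)$.
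\end{theorem}

\subsection{The rectangle of a pair of collars}\label{ss:rect}
Let $A$ be the holonomy of the counterclockwise loop $\alpha^{k_\alpha}$, with $0\le\im a<2\pi$. The closed natural collar develops to a convex set $C_A\subset\Hy$. If $A$ is hyperbolic, we include in $C_A$ the half-plane behind its axis. The tangent lines of $C_A$ are lines $(x,Ax)$. Let $p\in\overline{\Hy}$ be the fixed point of $A$ with multiplier $e^a$. Define $C_B$ and $q$ from $B$ in the same way.

Suppose that $C_A$ and $C_B$ are at distance $l>0$, and put $\tau=\cosh\frac a2$ and $\tau'=\cosh\frac b2$. Take their common perpendicular to run from $i$ to $ie^l$. Then
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}\tau&1-|\tau|\\-1-|\tau|&\tau\end{pmatrix},\qquad
B=\begin{pmatrix}\tau'&(|\tau'|+1)e^{l}\\(|\tau'|-1)e^{-l}&\tau'\end{pmatrix},
\end{equation}
and so
\begin{equation}\label{eq:c}
\cosh\tfrac c2=(1+|\tau\tau'|)\cosh l+(|\tau|+|\tau'|)\sinh l-\tau\tau'>1 .
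\end{equation}
Let $x_1$ and $y_2$ be the attracting and repelling fixed points of $AB$. Let $y_1$ and $x_2$ be those of $BA$. Thus
\[
Ay_1=x_1,\qquad Ax_2=y_2,\qquad Bx_1=y_1,\qquad By_2=x_2 .
\]
The maps $A^{\pm1}$ send $\{|x|>1\}$ into $\{|x|<1\}$, and $B^{\pm1}$ send $\{|x|<e^l\}$ into $\{|x|>e^l\}$. Hence there are oriented arcs $I^-\subset\{|x|<1\}$ from $x_1$ to $x_2$ and $I^+\subset\{|y|>e^l\}$ from $y_1$ to $y_2$. Real fixed points of $A$ and $B$ lie in the interiors of $I^-$ and $I^+$ respectively. The \emph{rectangle} of the pair is the oriented $2$-chain
\[
R=I^-\times I^+\subset\GG .
\]

\section{Computing the measure}\label{s:measure}

\subsection{The integral over the rectangle}
Integrals of $\log|z|\,\omega$ over rectangles were first expressed through $\LL$ by Bridgeman \cite{Bri}. Here the corners are special, and we must follow the branches of the logarithm.

\begin{proposition}\label{prop:int}
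In the setting of Section~\ref{ss:rect},
\[
2\int_R\Omega_{pq}=h(a,b,c),\qquad \nu_p(I^+)+\nu_q(I^-)=\Psi(a,b,c).
\]
If $A$ or $B$ is hyperbolic, either of its fixed points may be used.
\end{proposition}

\begin{proof}
For fixed $a,b$, all four quantities are real analytic in $l>0$. When $p$ or $q$ is ideal, one sees this for the integral by splitting the arc at that point and rescaling the two parts. So we may take $l$ large. Then $z$ is uniformly small on $R$. Let $z_{ij}$ be its value at $(x_i,y_j)$.

Conjugate in $\mathrm{SL}_2(\mathbb C)$ so that $p=0$, $q=\infty$ and $z=x/y$. Then $A$ is lower triangular with diagonal $(e^{a/2},e^{-a/2})$, and $B$ is upper triangular with diagonal $(e^{-b/2},e^{b/2})$. If $AB$ fixes $\xi$, its eigenvalue on $(\xi,1)$ is $e^{(a+b)/2}(B\xi)/\xi$. Taking $\xi=x_1$ and $\xi=y_2$ gives
\[
z_{11}=-e^{(a+b-c)/2},\qquad z_{22}=-e^{-(a+b+c)/2}.
\]
Since $B\xi-e^{-b}\xi$ is constant, $y_1-e^{-b}x_1=x_2-e^{-b}y_2$. Also $z_{12}z_{21}=z_{11}z_{22}$. Therefore
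\[
z_{12}=U\frac{1+V}{1+U},\qquad z_{21}=V\frac{1+U}{1+V},\qquad\text{where } U=e^{(a-b-c)/2},\ V=e^{(b-a-c)/2}.
\]

Return to the coordinates \eqref{eq:AB}. We have $1-z=(y-x)(p-q)/\bigl((x-q)(y-p)\bigr)$. So $2\arg(1-z)$ decreases by $\nu_p(I^+)+\nu_q(I^-)$ from $(x_1,y_1)$ to $(x_2,y_2)$. This is the second formula.

Choose the branch of $\log z$ on $R$ with $\log z_{11}=(a+b-c)/2-i\pi$. If $p$ or $q$ is ideal, we let $\arg z$ jump by $+\pi$ there. As $l\to\infty$, the arc $I^-$ tends to the segment from $-\tau/(1+|\tau|)$ to $\tau/(1+|\tau|)$. Hence the variation of $\arg z$ along $I^-$ tends to $\pi-\im a$. Likewise its variation along $I^+$ tends to $\pi-\im b$. Consequently
\[
\log z_{22}=-\tfrac{a+b+c}2+i\pi,\qquad \log z_{12}=\tfrac{a-b-c}2+o(1),\qquad \log z_{21}=\tfrac{b-a-c}2+o(1).
\]
Let $F=\Li_2(z)+\frac12\log z\,\Log(1-z)$ with this branch. Differentiation gives $\partial_x\partial_yF=\log z/(2(x-y)^2)$. By \eqref{eq:z},
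\[
\int_R\Omega_{pq}=4\re\,(F_{12}+F_{21}-F_{11}-F_{22}).
\]
From the definition of $\Lambda$,
\[
-F_{11}=\Lambda\bigl(\tfrac{c-a-b}2\bigr)+\tfrac{i\pi}2\Log(1-z_{11}),\qquad
-F_{22}=\Lambda\bigl(\tfrac{c+a+b}2\bigr)-\tfrac{i\pi}2\Log(1-z_{22}).
\]
For small positive $U,V$, Abel's five-term relation applied to $z_{12}$ and $z_{21}$ reads
\[
F_{12}+F_{21}=\LL(UV)+\LL\bigl(\tfrac U{1+U}\bigr)+\LL\bigl(\tfrac V{1+V}\bigr)
=\LL(e^{-c})+\Lambda\bigl(\tfrac{c-a+b}2\bigr)+\Lambda\bigl(\tfrac{c+a-b}2\bigr).
\]
With our branches, the outer equality continues holomorphically in $(\log U,\log V)$. Since $H$ is real, we obtain $\int_R\Omega_{pq}=4H-\pi\Psi$.

Using the other fixed point of a hyperbolic $A$ replaces the real number $a$ by $-a$. This changes neither $H$ nor $\Psi$.
\end{proof}

\subsection{Good arcs}

\begin{proposition}\label{prop:good}
Let $P$ be a pair of pants with boundary data $(a,b,c)$, where $\im a,\im b\le\pi$. Then $\Vol G(P)=h(a,b,c)$.
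\end{proposition}

\begin{proof}
If $a=b=i\pi$ there are no good arcs and $R$ is a point. We assume otherwise.

The simple orthogeodesic $\sigma$ from $\gamma$ to itself cuts $P$ into halves $P_\alpha$ and $P_\beta$, each containing one collar. Develop as in Section~\ref{ss:rect}. The points $x_1,x_2,y_1,y_2$ are in counterclockwise order, and inequalities below refer to this order. The segment $\sigma$ is the common perpendicular of the lifts $\gamma_L=(x_1,y_2)$ and $\gamma_R=(x_2,y_1)$ of $\gamma$. The diagonals $(x_1,y_1)$ and $(x_2,y_2)$ are tangent to both collars and separate them.

Cut $P_\beta$ along the seam from $\beta$ to $\gamma$. This gives a convex polygon $Q$. Its sides are $\sigma$, parts of $\gamma_L$ and $\gamma_R$, a copy $s$ of the seam ending on $\gamma_L$, the copy $Bs$, and possibly part of the axis of $B$. If $b=i\pi$, then $Q$ degenerates to $\sigma$ and case (i) below is absent.

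A \emph{crossing} is a passage of a geodesic through $\sigma$. We record it as a line $g=(x,y)$ oriented from $P_\alpha$ to $P_\beta$. We claim that, up to measure zero, the crossings of good arcs are exactly the lines of $R$.

\emph{Lines of $R$ lie on good arcs.} For $x\in I^-$ we have
\begin{equation}\label{eq:order}
y_1\le Bx\le B^{-1}x\le y_2,
\end{equation}
where the middle inequality uses $\im b\le\pi$. Apart from tangencies, there are three cases for $g\in R$.

(i) $Bx<y<B^{-1}x$. Then $g$ enters $C_B$. Every sector of angle at most $\pi$ of the universal cover of $P_\beta$ is convex, and the whole cover is convex if $q$ is ideal. So the geodesic stays in $P_\beta$ up to its deepest point.

(ii) $y>B^{-1}x$. Then $g$ passes between $C_B$ and $\gamma_L$, so it crosses $s$. Also $(Bx,By)\in I^+\times I^-$, so $g$ goes on to cross $B^{-1}\sigma$. By convexity it stays in $Q\cup B^{-1}Q$ until then. Its next crossing is $(By,Bx)$, which lies in $R$.

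(iii) $y<Bx$. This is the mirror image of (ii).

The same analysis applies backwards in time. No line of $R$ has $C_A$ strictly on one side and $C_B$ strictly on the other, because such a line crosses $\gamma_L$ and $\gamma_R$. So a geodesic that never reaches case (i) passes all the collars on the same side. Then $y\in\bigcap_m(AB)^{-m}I^+=\{y_2\}$, or symmetrically $y=y_1$. Hence almost every line of $R$ is a crossing of a good arc, and all crossings of that arc lie in $R$.

\emph{Good arcs cross in $R$.} Distance to $\alpha$ (a Busemann function, for a cusp) is convex along geodesics of $P_\alpha$. So a good arc leaving the collar of $\alpha$ must cross $\sigma$. Its first crossing $g$ meets $C_A$. If $y\in I^+$, then $x\in I^-$ by the analogue of \eqref{eq:order} for $A$, and we are done.

Otherwise we may assume by symmetry that $y$ lies beyond $\gamma_L$. Let $\Pi$ be the open half-plane bounded by $(x_2,y_2)$ that contains $\gamma_L$. The ray of $g$ from $C_A$ to $y$ lies in $\Pi$. Now $\Pi$ misses $C_B$, and it misses all sides of $Q\cup B^{-1}Q$ except $\sigma$, $\gamma_L$ and $B^{-1}\sigma$. So the ray reaches $\gamma_L$ or $B^{-1}\sigma$ without entering a collar. At $B^{-1}\sigma$ the role of $\Pi$ is played by the half-plane bounded by $(B^{-1}y_2,y_2)$. This contains $\Pi$, since $x_2=By_2\le B^{-1}y_2$. By induction the ray never enters a collar, a contradiction. The claim follows.

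For a crossing $g$, let $\lambda_A(g)$ and $\lambda_B(g)$ be the positions of its points closest to the lifts of $\alpha$ and $\beta$. Then $\lambda_A(g)=\lambda_g(p)$, averaged over the two fixed points if $A$ is hyperbolic, and similarly for $B$. Consecutive crossings share one of these points. So the length of a good arc is the telescoping sum of $\lambda_B-\lambda_A$ over its crossings. The passage from one crossing to the next preserves the measure $\omega$. Counting both orientations, we get
\[
\Vol G(P)=2\int_R(\lambda_B-\lambda_A)\,\omega=h(a,b,c)
\]
by Proposition~\ref{prop:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For finite grades, Proposition~\ref{prop:good} gives $\Vol G(P_\mu)=h(\mu)$.

Suppose that $\beta$ is a geodesic of infinite grade. Then $I^+$ is the arc cut off by the lift of $\beta$, and $P_\beta$ is the part of the ideal quadrilateral $x_1x_2y_1y_2$ beyond $\sigma$. Only case (i) occurs in $P_\beta$, and the same proof expresses $\Vol G(P_\mu)$ as the integral over $R$. This rectangle is the limit of the rectangles of finite grade, so the integral and the visual angles are the stated limits. If $\beta$ is a cusp of infinite grade, then $P_\mu$ has no good arcs, and the limits are $0$ because $I^+$ shrinks to a point.

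Theorem~\ref{thm:BDPT} now gives \eqref{eq:vol}. The gaps at the two ends of $\mu$ have angles $\nu_p(I^+)$ and $\nu_q(I^-)$. So $\sum\Psi(\mu)=\sum\theta_i$, by Proposition~\ref{prop:int} and Theorem~\ref{thm:BPT}. Both series have nonnegative terms. Hence $8\sum H(\mu)=2\pi\Area(X)+2\pi\sum\theta_i=4\pi^2|\chi|$.
\end{proof}

\section{The identity beyond the admissible range}\label{s:beyond}

In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:B}. The letter $C$ denotes constants depending on $X$.

\subsection{Straight galleries}
Fix a model surface, with orbifold universal cover $\MM\cong\Hy$. Let $\mathcal P\subset\MM$ be the preimage of the cone points. It is invariant under the half-turn about each of its points. The universal cover $\widetilde\Sigma$ covers $\MM\setminus\mathcal P$, and we call its lifted punctures \emph{vertices}. For a vertex $v$, let $T_v$ be the $k_v$-th power of the counterclockwise peripheral element. In the model it is the rotation by $\pi$ about $v$.

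A lifted prime $\mu=pq$ is a model segment between vertices with no vertex in its interior. Its pair is $A=\rho(T_p)$, $B=\rho(T_q)$, where $\rho$ is the holonomy of $X$. We also write $v$ for the fixed point of $\rho(T_v)$ chosen in Section~\ref{ss:rect}.

Subdivide the Delaunay decomposition of $\mathcal P$ equivariantly into triangles. This gives an ideal triangulation of $\Sigma$ whose edges are prime. Choose a base point in each triangle. For a triangle $\Delta$ of $\widetilde\Sigma$, let $o_\Delta\in\Hy$ be the image of its base point under the developing map of $X$.

A \emph{straight gallery} is a sequence $w=(\Delta_0,\dots,\Delta_m)$ of triangles crossed by a model segment of $\widetilde\Sigma$. Put $|w|=m$ and $D(w)=d(o_{\Delta_0},o_{\Delta_m})$. Let $D(\mu)$ be the value of $D$ on the gallery of $\mu$, and $D(\mu)=0$ for an edge. Lines through two points of $\mathcal P$ are dense, so every straight gallery is part of the gallery of a prime.

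\begin{lemma}\label{lem:qg}
For every lifted prime, $C_A$ and $C_B$ are at positive distance. Moreover $D(w)\ge|w|/C-C$ for all straight galleries, with $C$ uniform under small deformations of $X$.
\end{lemma}

\begin{proof}
The metric completion $\widehat X$ of the universal cover of $X$ is CAT$(-1)$. Let $\mu_X$ be its shortest path from $p$ to $q$, asymptotic to the cusp at a cusped end.

Let $v\ne p,q$ be a vertex. The cyclic order of the vertices, which is topological, induces a linear order on those other than $v$. Geodesics from $v$ do not cross. So in either metric the direction $\phi_v(u)\in\mathbb R$ of the geodesic from $v$ to $u$ is weakly increasing in $u$. In the model, $\mu$ misses $v$, so $|\phi_v(p)-\phi_v(q)|<\pi$. Thus $q<T_vp$ and $p<T_vq$. If $v$ is a cone point of $X$, it follows that
\[
|\phi_v(p)-\phi_v(q)|\le k_v\theta_v\quad\text{in }\widehat X .
\]
If $v$ is a cusp, the horocyclic coordinates of $p$ and $q$ differ by at most $k_v$ periods, so $\mu_X$ enters that cusp only to bounded depth.

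Suppose that $\mu_X$ passes through a cone point $v$. Its angle there lies in $[\pi,k_v\theta_v]$. So the two developed segments at $v$ make an angle of at least $2\pi-k_v\theta_v$ on each side. Draw the lines perpendicular to the developed path where it enters and leaves the collar of $v$. By the formula for the radius, each subtends the angle $2\pi-k_v\theta_v$ at $v$. Hence they do not cross. Draw the same perpendiculars at the collars of $p$ and $q$.

Between two consecutive collars of this sequence, the path is the common perpendicular of the two lines just drawn. By separation its length there is at least $1/C$. So the lines bound nested half-planes, and they separate $C_A$ from $C_B$. The passages through collars have bounded length. Therefore the developed path is a uniform quasigeodesic.

The path $\mu_X$ meets each closed edge crossed by $\mu$, and does so at bounded depth in the cusps. So it passes within bounded distance of all base points of the gallery of $\mu$. Finally, a Lipschitz map from $X$ to the model that collapses neighborhoods of the boundary elements shows that the first and last base points of $w$ are at distance at least $|w|/C-C$ in $\widehat X$.
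\end{proof}

By \eqref{eq:c} all terms are defined, and each oriented lifted prime has a rectangle $R_\mu=I_\mu^-\times I_\mu^+$. The stability of quasigeodesics \cite[III.H.1.7]{BH} gives the following.
\begin{enumerate}
\item[(Q1)] If $ww'$ is straight, then $D(ww')\ge D(w)+D(w')-C$.
\item[(Q2)] A bi-infinite straight gallery through $\Delta$ has endpoints $(x,y)$ in a compact subset of $\GG$ depending only on $\Delta$.
\item[(Q3)] If two such galleries share a forward part $w$ starting at $\Delta$, their forward endpoints are within $Ce^{-D(w)}$ as seen from $o_\Delta$. The same holds backwards.
\end{enumerate}
The gallery that follows the model line of $\mu$ on its right side is straight and is translated forward by $T_qT_p$. So its endpoints are $(x_2,y_1)$. Likewise the gallery on the left side has endpoints $(x_1,y_2)$. Up to boundedly many triangles, a period consists of two copies of the gallery of $\mu$. Hence
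\begin{equation}\label{eq:cD}
c=2D(\mu)+O(1).
\end{equation}

\subsection{Convergence}
The next proof uses the relation between branching words and saddle connections that is familiar from polygonal billiards \cite{CHT,GT}.

\begin{lemma}\label{lem:conv}
Let $S_m=\sum_{|w|=m}e^{-D(w)}$, summed over straight galleries modulo $\pi_1\Sigma$. Then $\sum|H(\mu)|<\infty$ if and only if $S_m$ decays exponentially. This condition persists under small deformations of $X$.
\end{lemma}

\begin{proof}
As $c\to\infty$,
\begin{equation}\label{eq:asym}
H=e^{-c/2}\Bigl((c+4)\tau\tau'-a\tau'\sinh\tfrac a2-b\tau\sinh\tfrac b2+o(1)\Bigr).
\end{equation}
With \eqref{eq:cD}, this shows that exponential decay implies absolute convergence.

Conversely, assume $\sum|H|<\infty$. If $a=i\pi$, the bracket in \eqref{eq:asym} tends to $\pi\tau'$. So $\sum e^{-D(\mu)}$ converges over the primes with at least one noncritical end.

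Let $pq$ be a long prime, of model length $L$, with both ends critical. Rotate it about $p$ in $\MM$ until it first meets a noncritical point of $\mathcal P$, and let $q'$ be the nearest such point to $p$. The noncritical points form a net, so the tip moves a bounded distance. The segment $pq'$ is prime: the points of $\mathcal P$ on the line of a prime are alternately translates of its two ends. A loop of $\MM$ around a critical point has trivial holonomy, so the rotation changes $D$ by a bounded amount. Put $j=\lfloor L-d(p,q')\rfloor$. Then (Q1) and Lemma~\ref{lem:qg} give $D(pq)\ge D(pq')+j/C-C$. Each pair $(q',j)$ comes from boundedly many $q$. Hence $\sum e^{-D(\mu)}$ converges over all primes.

Call a gallery \emph{based} if it is crossed by a segment issuing from a vertex of its first triangle. If a based gallery has two based extensions by one triangle, an intermediate ray hits a vertex, so it is the gallery of a prime. Similarly, if a straight gallery has two straight extensions, its reverse is based. Along a sequence of forced extensions, the sum of $e^{-D}$ is at most $C$ times its first term, by (Q1) and Lemma~\ref{lem:qg}. Therefore
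\[
\sum_mS_m\le C\Bigl(1+\sum_{w\text{ based}}e^{-D(w)}\Bigr)\le C'\Bigl(1+\sum_\mu e^{-D(\mu)}\Bigr)<\infty .
\]
By (Q1), $S_{m+m'}\le C_0S_mS_{m'}$, with $C_0$ locally uniform in $X$. So exponential decay is equivalent to $C_0S_m<1$ for some $m\ge1$. This holds, and it is an open condition.
\end{proof}

From now on we assume that the series converges absolutely.

\subsection{A Green formula}
A segment of $\GG$ is \emph{horizontal} if $y$ is constant on it, and \emph{vertical} if $x$ is. Such a segment is determined by its endpoints. We regard countable sums of segments or of rectangles as currents.

Let $\phi_\mu=\phi_{pq}\in\mathbb R$ be the model direction at $p$ of the oriented prime $\mu=pq$, and put $g_\mu=(x_2,y_1)$. The prime $T_p\mu$ has direction $\phi_\mu+\pi$, and $g_{T_p\mu}=(y_2,x_1)=g_{qp}$. Let $\mathsf h_\mu$ be the horizontal segment from $(A^{-1}y_1,y_1)$ to $g_\mu$. Let $\mathsf v_\mu$ be the vertical segment from $g_\mu$ to $(x_2,y_2)$. For directions $\phi<\phi'$ of primes at $p$, set
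\[
K_p[\phi,\phi']=\sum_{\phi\le\phi_\mu<\phi'}\mathsf v_\mu+\sum_{\phi<\phi_\mu\le\phi'}\mathsf h_\mu .
\]
For an edge $e=rs$ and a counterclockwise triangle $\Delta=rst$, set
\begin{align*}
Z_e&=K_r[\phi_{rs},\phi_{rs}+\pi]+K_s[\phi_{sr},\phi_{sr}+\pi],\\
Z_\Delta&=K_r[\phi_{rt},\phi_{rs}+\pi]+K_s[\phi_{sr},\phi_{st}+\pi]+K_t[\phi_{ts},\phi_{tr}+\pi].
\end{align*}
These chains follow the supporting lines of $e$ and of $\Delta$ through one full turn.

The right side of the gallery of $\mu=pq$ is an oriented edge path from $p$ to $q$. If $\mu$ is an edge, we take this path to be $\mu$. For an oriented edge $f$, let $\mathcal D_f$ be the set of oriented lifted primes whose path contains $f$.

\begin{proposition}\label{prop:green}
Each chain $K_p[\phi_\mu,\phi_{\mu'}]$ above has finite length, compact support and boundary $g_{\mu'}-g_\mu$. In particular $Z_e$ and $Z_\Delta$ are cycles. If $f$ is the edge $e$ oriented so that $\Delta$ is on its left, then
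\[
\partial\sum_{\mu\in\mathcal D_f}R_\mu=Z_e-Z_\Delta .
\]
These rectangles lie in one compact set, and $R_\mu$ has $\omega$-area at most $Ce^{-D(\mu)}$.
\end{proposition}

\begin{proof}
We prove a finite version and pass to the limit. Let $f$ go from $r$ to $s$, with $\Delta=rst$. Let $\mathcal P_N$ consist of the points of $\mathcal P$ in the ball of radius $N$ about a point of $\Delta$. Draw disks of a common radius about $r,s,t$, very small in terms of $N$. Let $W$ be the set of oriented lines of $\MM$ that have the disk at $t$ entirely on their left, but neither of the other two disks. It is a triangle in the space of lines, and each side consists of tangents to one disk. Every line of $W$ crosses the segment $\eta$ that runs from $t$ to just beyond the midpoint of $e$. We lift lines to $\widetilde\Sigma$ at this crossing.

The lines of $W$ through a point of $\mathcal P_N$ form arcs. We call such an arc \emph{past} or \emph{future} according as the point comes before or after $\eta$. In each component of the complement of the future arcs, choose a line missing $\mathcal P$, and give the component the forward endpoint $y$ of that line's gallery. Define $x$ in the same way from the past arcs. Each cell of the whole arrangement now carries a point $(x,y)$. For large $N$ these points lie in a fixed compact subset of $\GG$, by (Q2) and (Q3). Crossing a future arc changes only $y$, and crossing a past arc changes only $x$. So a generic path in $W$ gives a path of horizontal and vertical segments in $\GG$. Each edge of the arrangement has two ends, so the image of $\partial W$ is the sum of the images of small loops around the interior nodes.

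Consider a node. If only future arcs meet there, or only past arcs, its loop has image $0$. The other nodes correspond to the primes $\mu\in\mathcal D_f$ with both ends in $\mathcal P_N$. A loop around such a node crosses all its past arcs, then all its future arcs, and then does both again. Its image is a quadrilateral with corners $(x_i^N,y_j^N)$. As $N\to\infty$, the galleries defining these points converge to those on the two sides of the line of $\mu$. So $x_i^N\to x_i$ and $y_j^N\to y_j$. Orient the space of model lines in the same way as $\GG$. Then the quadrilateral tends to $\partial R_\mu$.

Let $w^-$ and $w^+$ be the parts of the gallery of $\mu$ before and after $\Delta$. By (Q3),
\[
|x_1^N-x_2^N|\le Ce^{-D(w^-)},\qquad |y_1^N-y_2^N|\le Ce^{-D(w^+)} .
\]
For all but finitely many $\mu$, one of these bounds is small. For the others we have convergence to $\partial R_\mu$. So for large $N$, every quadrilateral bounds a rectangle in a fixed compact set, of area at most $Ce^{-D(\mu)}$. These bounds add up to at most $C\sum(m+1)S_m<\infty$. By dominated convergence, the sum over the nodes tends to $\partial\sum R_\mu$.

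Now follow the side of $W$ tangent to the disk at $p\in\{r,s,t\}$, with increasing direction. It meets arcs only near directions $\phi_\mu$ of primes at $p$. There it crosses first the past arcs and then the future arcs. In between, the line passes to the right of all points of $\mathcal P_N$ on the line of $\mu$. The resulting two segments tend to $\mathsf h_\mu$ and $\mathsf v_\mu$, and have length at most $Ce^{-D(\mu)}$ by (Q3). The three corners of $W$ are such intermediate lines, and their images tend to $g_{rs}$, $g_{rt}$ and $g_{ts}$. By dominated convergence the three oriented sides tend to
\[
K_r[\phi_{rs},\phi_{rt}],\qquad -K_t[\phi_{ts},\phi_{tr}+\pi],\qquad K_s[\phi_{st}+\pi,\phi_{sr}+\pi].
\]
Their sum is $Z_e-Z_\Delta$. Each is a limit of paths, so it has the stated boundary. Every chain in $Z_e$ or $Z_\Delta$ is a sum of chains of these types.
\end{proof}

\subsection{Summing the rectangles}
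For $o\in\Hy$, let $U_o\subset\GG$ be the set of lines with $o$ on their right. Its boundary is the pencil of lines through $o$, turning counterclockwise.

\begin{lemma}\label{lem:area}
For $r,s\in\overline{\Hy}$ and $o,o'\in\Hy$,
\[
\int(\mathbf 1_{U_o}-\mathbf 1_{U_{o'}})\,\Omega_{rs}=2\pi\bigl(\Ar(r,s,o')-\Ar(r,s,o)\bigr).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $r,s\in\Hy$. Both sides vanish at $o'=o$. Move $o'$ with unit velocity $v$, and use the disk model centered at $o'$. On the diameter in direction $\phi$,
\[
\lambda_g(s)=\log|e^{i\phi}+s|-\log|e^{i\phi}-s|=2\re(se^{-i\phi})+\text{higher harmonics}.
\]
So the left side has derivative
\[
\int_0^{2\pi}\im(ve^{-i\phi})\bigl(\lambda_g(s)-\lambda_g(r)\bigr)\,d\phi=2\pi\im\bigl(v(\bar s-\bar r)\bigr).
\]
The segment from $o'$ to $s$ sweeps out area at the rate $\tanh(d(o',s)/2)=|s|$ times the normal component of $v$. So the right side has the same derivative.
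\end{proof}

By Proposition~\ref{prop:green}, all the cycles $Z_e$ and $Z_\Delta$ are homologous in $\GG$. Let $\kappa\in\mathbb Z$ be their common degree, which is the degree of their $y$-coordinate.

\begin{proposition}\label{prop:sum}
We have $\sum_{\mu\in\OO}h(\mu)=2\pi\kappa\Area(X)$.
\end{proposition}

\begin{proof}
Let $Z$ be one of these cycles. Then $Z-\kappa\,\partial U_o$ bounds a unique compactly supported $2$-current. This is given by a function $u_Z^o$ of bounded variation, which therefore lies in $L^2$. The function $\lambda_g(s)-\lambda_g(r)$ has at worst logarithmic singularities, so it is locally in every $L^m$ with $m<\infty$. For $f=rs$ put
\[
E_f(Z)=\int u_Z^o\,\Omega_{rs}-2\pi\kappa\Ar(r,s,o).
\]
By Lemma~\ref{lem:area} this does not depend on $o$. Hence it is invariant under $\pi_1\Sigma$. It changes sign when $f$ is reversed. The forms $\Omega_f$ add up to $0$ around a triangle, so
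\[
\sum_{f\subset\partial\Delta}E_f(Z_\Delta)=-2\pi\kappa\Ar(\Delta).
\]

The form $\Omega_{pq}$ is the sum of the $\Omega_f$ along the edge path of $\mu=pq$. Sum over oriented primes and oriented edges modulo $\pi_1\Sigma$. Propositions~\ref{prop:int} and~\ref{prop:green} give
\[
\sum_{\mu\in\OO}h(\mu)=\sum_f\sum_{\mu\in\mathcal D_f}\int_{R_\mu}\Omega_f
=\sum_f\bigl(E_f(Z_e)-E_f(Z_\Delta)\bigr)=2\pi\kappa\sum_\Delta\Ar(\Delta).
\]
The rearrangement is justified by H\"older's inequality. It gives $\int_{R_\mu}|\Omega_f|\le C_\varepsilon e^{-(1-\varepsilon)D(\mu)}$, which is summable over $\mathcal D_f$ for small $\varepsilon$ by Lemma~\ref{lem:conv}.

It remains to see that
\begin{equation}\label{eq:area}
\sum_\Delta\Ar(\Delta)=\Area(X).
\end{equation}
Realize the triangulation on $X$ by smooth arcs that are geodesic near their ends, spiraling along boundary geodesics towards the chosen fixed points. By Stokes' theorem, the area of a triangle of $X$ differs from $\Ar(\Delta)$ by the signed areas between its developed sides and the geodesics with the same ends. These corrections cancel in pairs.
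\end{proof}

\subsection{The degree}
For a vertex $p$, let $\vartheta_p=\sum\nu_p(I_\mu^+)$, summed over the primes leaving $p$ modulo the stabilizer of $p$. It is $0$ unless $p$ is a cone point.

\begin{lemma}\label{lem:deg}
We have $\kappa=1$, and $\vartheta_p=\theta_p$ for all $p$.
\end{lemma}

\begin{proof}
The $y$-projection of $K_p[\phi,\phi']$ is the sum of the arcs $I_\mu^+$ with $\phi\le\phi_\mu<\phi'$. So $\nu_p$ has integral $k_p\vartheta_p$ over $K_p[\phi,\phi+\pi]$. If $p$ is ideal, this projection avoids a neighborhood of $p$. Indeed, no $I^+_\mu$ contains $p$, the lengths of these arcs tend to $0$, and the lines $(A^{-1}y_2,y_2)$ stay in a compact set.

For $e=rs$, the projection of $Z_e$ consists of a chain from $y_1$ to $Ay_1=x_1$ and a chain from $x_1$ to $Bx_1=y_1$. The counterclockwise arcs with the same ends make one full turn together. Their visual angles at $r$ and $s$ are $k_r\theta_r$ and $k_s\theta_s$, and each misses its vertex when that vertex is ideal. Comparing the chains with these arcs gives
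\[
2\pi(\kappa-1)=k_r(\vartheta_r-\theta_r)+k_s(\vartheta_s-\theta_s).
\]
Applying this to the three sides of a triangle, we find
\begin{equation}\label{eq:deg1}
k_p(\vartheta_p-\theta_p)=\pi(\kappa-1)\quad\text{for every vertex }p .
\end{equation}

For a second relation, fix $o\in\Hy$ and integrate $\nu_o$ over $Z=Z_e$ or $Z_\Delta$. By the Gauss--Bonnet formula, $\nu_o=\nu_p+d\Ar(p,o,y)$ on $\partial\Hy\setminus\{p\}$. In $Z$, the chain of a vertex $p$ ends at a point $g_{qp}$ where the chain of another vertex $q$ begins. Write $y_{qp}$ for the $y$-coordinate of that point. Since $\Ar(p,o,y)-\Ar(q,o,y)=\Ar(q,p,o)-\Ar(q,p,y)$, we get
\[
2\pi\kappa=\sum_p\int_{K_p}\nu_p+\sum_{qp}\bigl(\Ar(q,p,o)-\Ar(q,p,y_{qp})\bigr).
\]
For $Z_e$, the pairs $qp$ are the two orientations of $e$, so the terms $\Ar(q,p,o)$ cancel. For $Z_\Delta$, they are the clockwise sides, so these terms add up to $-\Ar(\Delta)$.

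Add the equations of the $3|\chi|$ edges and subtract those of the $2|\chi|$ triangles. The terms $\Ar(q,p,y_{qp})$ cancel. The chain of a corner at $p$ is a half-turn minus the angle of that corner, and the corners at $p$ fill one period. So the integrals leave $\sum\vartheta_i$. With \eqref{eq:area} we obtain $2\pi\kappa|\chi|=\sum\vartheta_i+\Area(X)$, that is,
\[
\sum_i(\vartheta_i-\theta_i)=2\pi(\kappa-1)|\chi| .
\]
Together with \eqref{eq:deg1}, this gives $(\kappa-1)\bigl(2|\chi|-\sum1/k_i\bigr)=0$. The second factor is positive, so $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The terms are defined by Lemma~\ref{lem:qg}. Proposition~\ref{prop:sum} and Lemma~\ref{lem:deg} give \eqref{eq:vol}. Proposition~\ref{prop:int} and Lemma~\ref{lem:deg} give $\sum\Psi(\mu)=\sum\theta_i$, and \eqref{eq:main} follows. Separation is an open condition, and so is convergence by Lemma~\ref{lem:conv}.
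\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $(k+1)\theta\le2\pi$, then $\theta\le\pi$ and $\sin(k\theta/2)\ge\sin(\theta/2)$. So every closed natural collar lies in the closed collar of grade $1$. The open collars of grade $1$ are embedded and disjoint by the collar lemma \cite[\S3.2]{BPT}. Their closures do not touch, because each boundary element lies in a possibly degenerate pair of pants with an interior closed geodesic as a cuff. Thus $X$ is separated, and (1) follows. Admissible surfaces satisfy the angle bound in (1), and their series converge by Theorem~\ref{thm:A}. This gives (2).
\end{proof}

\section{Sharpness of the admissible range}\label{s:sharp}

Let $Y(\theta,L)$ be the pair of pants with a cone point of angle $\theta<2\pi$ and two boundary geodesics of equal length $\delta$ at distance $2L$. Then $\sinh(\delta/2)\sinh L=\cos(\theta/4)$. We compare two such surfaces by a contraction.

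\begin{lemma}\label{lem:lip}
Let $0<\theta<\theta'<2\pi$, let $L$ be large, and put $\varepsilon=L^{-2}$. There is a $(1-\varepsilon/2)$-Lipschitz homeomorphism $Y(\theta,L)\to Y(\theta',(1-\varepsilon)L)$ that respects the cone points and the seams.
\end{lemma}

\begin{proof}
The surface $Y(\theta,L)$ consists of four copies of a Lambert quadrilateral. In Fermi coordinates, with metric $dr^2+\cosh^2r\,dt^2$, the quadrilateral is
\[
0\le t\le L,\qquad 0\le\tanh r\le\tanh(\delta/2)\cosh t .
\]
The coordinate $r$ is bounded independently of $L$. Map this onto the corresponding quadrilateral of the target by
\[
t'=(1-\varepsilon)t,\qquad \tanh r'=\psi(t)\tanh r,\qquad \psi(t)=\frac{\tanh(\delta'/2)\cosh((1-\varepsilon)t)}{\tanh(\delta/2)\cosh t}.
\]
As $L\to\infty$, $\psi$ tends uniformly to $\cos(\theta'/4)/\cos(\theta/4)<1$, and $|d\log\psi/dt|\le2\varepsilon$. So in orthonormal frames the differential is triangular. One diagonal entry is at most $1-\varepsilon$, the other is at most $\psi$, and the remaining entry is $O(\varepsilon)$. Its norm is therefore at most $1-\varepsilon+O(\varepsilon^2)$. Extend the map by reflections.
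\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Admissible data are covered by Theorem~\ref{thm:A}. If all boundary elements are critical, every rectangle is a point and the sum is $0$. So assume $\theta_1>\pi/k_1$. In genus zero, we choose the index $1$ so that all other angles are at most $\pi$.

Let $M_0=Y(\pi/k_1,L)$, $X_0=Y(\theta_1,(1-\varepsilon)L)$ and $s=1-\varepsilon/2$, with $\varepsilon=L^{-2}$. The orbifold $M_0$ is the convex core of $\Hy/\Gamma$ for a Fuchsian group $\Gamma$. Its boundary has length $O(e^{-L})$. A test function equal to $1$ on $M_0$ and supported in its $1$-neighborhood shows that the bottom of the spectrum is $O(e^{-L})$. By the Elstrodt--Patterson--Sullivan formula \cite{Sul}, the bottom of the spectrum is $\delta_\Gamma(1-\delta_\Gamma)$ if the critical exponent satisfies $\delta_\Gamma\ge1/2$, and is $1/4$ otherwise. So $\delta_\Gamma=1-O(e^{-L})>s$ for large $L$.

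Every segment between lifts of the cone point is a multiple of one with no lift in its interior. Therefore
\[
\sum_\mu e^{-s\,\ell_{M_0}(\mu)}=\infty,
\]
where $\mu$ ranges over the geodesic loops of $M_0$ at the cone point that avoid it in their interior.

The hypothesis on $\Sigma$ gives a pants decomposition in which the first boundary element is the only one in its pair of pants. It can be chosen so that two boundary elements share a pair of pants only if both have angle at most $\pi$. Glue the remaining pairs of pants to $M_0$ to get a model surface, and to $X_0$ to get a surface $X$ with the given boundary data. A pair of pants with two angles $\pi$ is replaced by folding its cuff in half.

The loops above are distinct prime arcs. By Lemma~\ref{lem:lip}, the centers of their rotations $A,B$ are at distance $\ell\le s\,\ell_{M_0}(\mu)$. Put $\Theta=k_1\theta_1\in(\pi,2\pi)$. If one of their terms is undefined, we are done. Otherwise
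\[
\cosh\tfrac c2=\sin^2\tfrac\Theta2\cosh\ell-\cos^2\tfrac\Theta2\le\cosh\ell ,
\]
so $\sum e^{-c/2}=\infty$ over these primes.

For these pairs, $c>0$ means that the collars are disjoint. The reflection $x\mapsto-x$ turns \eqref{eq:AB} into the pair with both angles equal to $2\pi-\Theta$, and it preserves $c$ and $\int_R\Omega_{pq}$. So $h(i\Theta,i\Theta,c)$ is the volume of the good vectors in a pair of pants with two angles $2\pi-\Theta<\pi$. It is positive and continuous in $c$. It tends to $4\pi(\Theta-\pi)$ as $c\to0$, since $\Lambda(\zeta)+\Lambda(-\zeta)=\pi^2/6$. By \eqref{eq:asym} it is asymptotic to $8c\cos^2(\Theta/2)e^{-c/2}$ as $c\to\infty$. Hence $h\ge e^{-c/2}/C$ on these primes, and $\sum|h(\mu)|=\infty$.
\end{proof}

{\small
\begin{thebibliography}{BDPT26}
\bibitem[Bas93]{Bas} A. Basmajian, The orthogonal spectrum of a hyperbolic manifold, \emph{Amer. J. Math.} 115 (1993), 1139--1159.
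\bibitem[BDPT26]{BDPT} A. Basmajian, N. M. Doan, H. Parlier and S. P. Tan, Graded Bridgeman dilogarithm identities on hyperbolic surfaces, arXiv preprint, January 2026.
\bibitem[BPT25]{BPT} A. Basmajian, H. Parlier and S. P. Tan, Prime orthogeodesics, concave cores and families of identities on hyperbolic surfaces, \emph{Adv. Math.} 460 (2025); arXiv:2006.04872.
\bibitem[Bri11]{Bri} M. Bridgeman, Orthospectra of geodesic laminations and dilogarithm identities on moduli space, \emph{Geom. Topol.} 15 (2011), 707--733.
\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[CHT02]{CHT} J. Cassaigne, P. Hubert and S. Troubetzkoy, Complexity and growth for polygonal billiards, \emph{Ann. Inst. Fourier} 52 (2002), 835--847.
\bibitem[GT04]{GT} E. Gutkin and S. Tabachnikov, Complexity of piecewise convex transformations in two dimensions, with applications to polygonal billiards, arXiv:math/0412335.
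\bibitem[HT14]{HT} H. Hu and S. P. Tan, New identities for small hyperbolic surfaces, \emph{Bull. Lond. Math. Soc.} 46 (2014), 1021--1031.
\bibitem[LT14]{LT} F. Luo and S. P. Tan, A dilogarithm identity on moduli spaces of curves, \emph{J. Differential Geom.} 97 (2014), 255--274.
\bibitem[McS98]{McS} G. McShane, Simple geodesics and a series constant over Teichm\"uller space, \emph{Invent. Math.} 132 (1998), 607--632.
\bibitem[Mir07]{Mir} M. Mirzakhani, Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces, \emph{Invent. Math.} 167 (2007), 179--222.
\bibitem[Sul87]{Sul} D. Sullivan, Related aspects of positivity in Riemannian geometry, \emph{J. Differential Geom.} 25 (1987), 327--351.
\bibitem[TWZ06]{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, Generalizations of McShane's identity to hyperbolic cone-surfaces, \emph{J. Differential Geom.} 72 (2006), 73--112.
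\end{thebibliography}}

\end{document}
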